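\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{problem}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\tw}[1]{\tau_{WC}(\mathcal{F}_{#1},1)}

\begin{document}

\title[Forcing spanning trees fast]{The degree threshold for forcing spanning trees fast in Waiter-Client games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge proved that in the unbiased Waiter-Client game on $K_n$, Waiter can force any given spanning tree of maximum degree at most $\eps\sqrt n$ within $n$ rounds. We show that maximum degree $n/3-2500$ suffices, and that this is best possible up to the additive constant. Beyond this threshold, the worst-case duration for maximum degree $n/3+t$ is $n+\Theta(t)$, as long as $n/3+t\le(2/5-\eps)n$. We also show that Client can avoid some tree of maximum degree $(33/70+o(1))n$ altogether. For the game without a time limit, the best previous constants were $1/3$ and $0.499$.
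\end{abstract}

\maketitle

\section{Introduction}

\subsection{Waiter-Client games}
Waiter-Client games were introduced by Beck~\cite{Beck} under the name Picker-Chooser games. In a round of the unbiased game on $K_n$, Waiter offers two unclaimed edges. Client keeps one of them and Waiter receives the other. For a graph $F$, let $\mathcal F_F$ be the family of copies of $F$ in $K_n$, and let $\tw{F}$ be the least number of rounds within which Waiter can force Client to own such a copy. This value is infinite if she cannot force one at all. Clearly $\tw{F}\ge e(F)$, and the difference counts the \emph{wasted} edges.

\subsection{Fixed spanning trees}
Fast strategies for building a given spanning tree were first studied in Maker-Breaker games~\cite{FHK,CFGHL}. There, Maker builds any spanning tree of bounded degree within $n+1$ rounds~\cite{CFGHL}. Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge showed that Waiter wastes at most one edge, even for much larger degrees.

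\begin{thm}[Theorem 1.11 in~\cite{CGHHMM}]\label{thm:old}
For some $\eps>0$ and all large $n$, every tree $T$ on $n$ vertices with $\Delta(T)\le\eps\sqrt n$ satisfies $n-1\le\tw{T}\le n$.
\end{thm}

They also asked for the largest integer $D(n)$ such that Waiter, given unlimited time, can force every spanning tree of maximum degree at most $D(n)$. Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge first obtained $D(n)=\Omega(n/\log n)$ from a universality result~\cite{Univ}, and then proved the following. To our knowledge these are the best bounds so far.

\begin{thm}[Theorems 1.2 and 1.3 in~\cite{AABCHM}]\label{thm:known}
For fixed $\eps>0$ and large $n$, every tree $T$ on $n$ vertices with $\Delta(T)<(\frac13-\eps)n$ satisfies $\tw{T}\le n+O(\sqrt n)$. Moreover, $D(n)\le0.499n+o(n)$.
\end{thm}

{\bf The threshold for winning fast.}
Our main result is the optimal form of Theorem~\ref{thm:old}. Let $\Delta_1(F)\ge\Delta_2(F)$ be the first two terms of the non-increasing degree sequence of $F$.

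\begin{thm}\label{thm:main}
Let $F$ be a forest on $n$ vertices without isolated vertices. If $2\Delta_1(F)+\Delta_2(F)\le n-7500$, then
$$e(F)\le\tw{F}\le e(F)+1.$$
In particular, $\tw{T}\le n$ for every tree $T$ on $n$ vertices with $\Delta(T)\le\frac n3-2500$.
\end{thm}

The theorem allows one vertex of degree close to $n/2$. It also contains the upper bounds of~\cite{CGHHMM} for the unbiased perfect matching and tree factor games. The wasted edge is unavoidable whenever all degrees of $F$ are odd. Indeed, a copy of $F$ minus an edge can then only be completed by joining its two vertices of even degree, and Client refuses this edge.

The bound on $\Delta(T)$ is best possible up to the additive constant.

\begin{thm}\label{thm:delay}
For all integers $s\ge1$ and $n\ge600s$ there is a tree $T$ on $n$ vertices with $\Delta(T)\le\frac n3+200s$ and $\tw{T}\ge n+s$.
\end{thm}

{\bf Larger degrees.}
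Above $n/3$ Waiter has to slow down, but she still wins.

\begin{thm}\label{thm:beyond}
For every $\eps>0$ there is a constant $C$ such that the following holds for all large $n$ and all $t\ge1$. If $T$ is a tree on $n$ vertices with $\Delta(T)\le\frac n3+t\le(\frac25-\eps)n$, then $\tw{T}\le n+Ct$.
\end{thm}

Hence, for $200\le t\le(\frac1{15}-\eps)n$, the worst-case duration over all trees of maximum degree at most $\frac n3+t$ is $n+\Theta(t)$. Theorem~\ref{thm:beyond} also gives the first inequality of our last result, which improves both bounds on $D(n)$ from Theorem~\ref{thm:known}.

\begin{thm}\label{thm:D}
We have $\left(\frac25-o(1)\right)n\le D(n)\le\left(\frac{33}{70}+o(1)\right)n$.
\end{thm}

{\bf Organisation of the paper.}
Section~\ref{sec:tools} describes Waiter's basic moves and endgames. Theorems~\ref{thm:main}, \ref{thm:delay}, \ref{thm:beyond} and~\ref{thm:D} are proved in Sections~\ref{sec:fast}, \ref{sec:delay}, \ref{sec:beyond} and~\ref{sec:client}, respectively. Section~\ref{sec:concluding} discusses what remains open.

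\medskip

{\bf Notation.}
Client's edges are \emph{red}, Waiter's edges are \emph{blue}, and unclaimed edges are \emph{free}. In a \emph{rooted forest} every component has one root, and we require the root to have degree at least $2$ if the component has such a vertex. A \emph{leaf} is a vertex which has no child and is not a root. Numbers of quoted results refer to the arXiv versions.

\section{Moves and endgames}\label{sec:tools}

Suppose that a part of a rooted forest has been embedded into $K_n$ by a map $f$. Vertices of $K_n$ outside the image are \emph{available}. An embedded vertex is \emph{open} if one of its children is not yet embedded. As in~\cite{CGHHMM,AABCHM}, Waiter mostly uses two types of moves.

\begin{itemize}
\item[] {\bf Type A:} For open vertices $u,v$ and an available vertex $w$, she offers $f(u)w$ and $f(v)w$.
\item[] {\bf Type B:} For an open vertex $v$ and available vertices $w,w'$, she offers $f(v)w$ and $f(v)w'$. The available end of the blue edge is \emph{rejected by} $v$.
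\end{itemize}

In both cases the new red edge is used to embed a child. Waiter will end the game with one of the following two lemmas.

\begin{lemma}[Lemma 3.2 in~\cite{AABCHM}]\label{lem:path}
For $k\ge8$, Waiter can force a Hamilton path between two given vertices of $K_k$ within $k$ rounds.
\end{lemma}

\begin{lemma}[Lemma 3.3 in~\cite{AABCHM}]\label{lem:matching}
For $k\ge4$, playing on $K_{k,k}$ with one edge removed, Waiter can force a perfect matching within $k+1$ rounds.
\end{lemma}

Let the open vertices $v_1,v_2,\dots$ miss $r_1\ge r_2\ge\dots$ children, where the sequence is padded with zeros, and suppose that all these children are leaves. Put $\psi=2r_1+r_2$. No move increases $\psi$, and
\begin{equation}\label{eq:psi}
\begin{aligned}
&\text{if $r_1>r_2$, a move of Type B at $v_1$ lowers $\psi$ by $2$;}\\
&\text{if $r_1=r_2>r_3$, a move of Type A at $v_1,v_2$ lowers $\psi$ by $1$.}
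\end{aligned}
\end{equation}
Moreover, if $\psi<\sum_ir_i$, then at least four vertices are open. The next lemma uses the balancing strategy of~\cite[Section 3]{AABCHM}, analysed by means of $\psi$.

\begin{lemma}\label{lem:stars}
In this situation, suppose that exactly $m=\sum_ir_i$ vertices are available, that all edges between them and the vertices $f(v_i)$ are free, and that $\psi<m$. Then Waiter can embed the missing leaves within $m+1$ rounds.
\end{lemma}

\begin{proof}
Waiter maintains that $\psi\le m$ and that at least four vertices are open, reordering the $v_i$ after each step. If $r_1=1$, she finishes by Lemma~\ref{lem:matching}.

If $r_1=r_2\ge2$, she plays Type A at $v_1,v_2$, and all open vertices stay open. Either $\psi$ drops by $1$, or $r_3=r_1$, in which case $\psi<m$ held before the move.

If $r_1>r_2$, she plays Type B at $v_1$. If the sequence was $(2,1,1,1)$, she then finishes by Lemma~\ref{lem:matching}. Otherwise she plays Type A at $v_2,v_3$ with the rejected vertex. Then $m$ has dropped by $2$ and $\psi$ by at least $2$. The number of open vertices could only fall below four if $r_3=r_4=1$ and $r_5=0$. But then $\psi\le m$ implies that the sequence was $(2,1,1,1)$.
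\end{proof}

A \emph{$K$-reserve} of a forest $F$ is a set $R$ of $K$ vertices such that
\begin{itemize}
\item[(R1)] the vertices of $R$ have degree $2$ and form a path, or
\item[(R2)] the vertices of $R$ have degree $1$, and their neighbours are distinct and lie outside $R$.
\end{itemize}
We need a variant of the usual dichotomy between leaves and bare paths~\cite{Kriv}.

\begin{lemma}\label{lem:reserve}
Let $F$ be a rooted forest without isolated vertices, and let $H$ be a set of vertices of degree at least $3$. Then $F$ has a $K$-reserve with no neighbour in $H$, or $F$ has at most $3(K+|H|+2)^2$ non-leaves.
\end{lemma}

\begin{proof}
Put $k=K+|H|+2$ and assume that there is no such reserve. Then fewer than $k$ vertices are parents of leaves, and no path consists of $k$ vertices of degree $2$. By the first fact, there are also fewer than $k$ roots, and fewer than $k$ vertices with two or more non-leaf children. Call the vertices of these three kinds special. The other non-leaves have degree $2$. They form paths on fewer than $k$ vertices, each ending at the parent of a different special vertex. So there are at most $3k^2$ non-leaves.
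\end{proof}

\section{Winning with one wasted edge}\label{sec:fast}

The main difficulty is that a vertex with many leaves must receive them while there is still room, possibly long before its parent is embedded. It turns out that only two vertices have to be served early. They can be joined later at no cost, if Waiter postpones deciding which of two red neighbours plays the role of a parent and which is a leaf.

We prove a statement about finishing a partial embedding, which will be used again in Section~\ref{sec:beyond}. Fix an integer $s\ge1$ and put $K=2s+30$. Let $F$ be a forest on $n$ vertices, let $R$ be a $K$-reserve of $F$ or the empty set, and root the forest $G=F-R$. Parents, children, leaves and open vertices refer to $G$. Put $\sigma=K$ if $R\ne\varnothing$. If $R=\varnothing$, put $\sigma=2N+3$, where $N$ is the number of non-leaves.

Let $S\subset V(G)$, let $f:S\to V(K_n)$ be injective, and put $A=V(K_n)\setminus f(S)$. A vertex of $S$ is \emph{loose} if it has a parent outside $S$. For $v\in V(G)$, let $r(v)$ be the number of children of $v$ outside $S$, and let $\ell(v)$ be the number of leaves among them.

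\begin{thm}\label{thm:stronger}
Suppose that the following holds at some moment of the game.
\begin{itemize}
\item[(P1)] The map $f$ sends all edges of $F[S]$ to red edges.
\item[(P2)] There are at most $s$ loose vertices. Each loose vertex $p$ has its own \emph{twin} $q_p\in S$, a leaf with parent in $S$. Property \textup{(P1)} survives exchanging $f(p)$ and $f(q_p)$ for any set of loose vertices $p$. All edges from $f(p)$ and $f(q_p)$ to $A$ are free.
\item[(P3)] All edges inside $A$ are free. At most two claimed edges join $A$ to images of vertices which have an $F$-neighbour outside $S$.
\item[(P4)] We have $2r(u)+r(v)\le|A|-\sigma$ for all distinct $u,v\in V(G)$.
\item[(P5)] There are distinct $x,y\in S$, neither of them loose, such that all other vertices $v$ satisfy $\ell(v)\le\min\{\ell(x),\ell(y)\}+1$.
\end{itemize}
Then Waiter can force a copy of $F$ within $e(F)-e(F[S])+1$ further rounds.
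\end{thm}

\begin{proof}
From now on $r(v)$ is the current number of unembedded children of $v$, whereas $S$, $A$ and $\ell(v)$ keep their initial meaning. The ends in $A$ of the claimed edges from (P3) are called \emph{exceptional}. Before the endgame Waiter never offers an edge between two available vertices. So a newly embedded vertex has only free edges to the available vertices.

Waiter always obeys the following rule. As soon as the parent $g$ of a loose vertex $p$ is embedded, she offers $f(g)f(p)$ and $f(g)f(q_p)$. If Client takes the second edge, she exchanges the images of $p$ and $q_p$. She will make no earlier move at $p$, so both edges are free by (P2). This round embeds the edge $gp$ and uses no available vertex.

Every round before the final application of Lemma~\ref{lem:path}, \ref{lem:matching} or~\ref{lem:stars} will embed a new edge of $F$, and these lemmas waste at most one edge. This gives the claimed number of rounds.

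\medskip

{\bf Case A -- $R$ is empty.}
Waiter embeds the remaining non-leaves, always choosing one whose ancestors are all embedded. Roots are placed without playing a round, and the other vertices are embedded by moves of Type B. She only uses vertices which are neither exceptional nor previously rejected, which is possible as $|A|\ge2N+3$.

Next she uses up the at most $N+2$ exceptional or rejected vertices by moves of Type A. At least $|A|-2N-2$ vertices stay available, and this exceeds $\psi$ by (P4). Hence at least four vertices are open. Each exceptional or rejected vertex has claimed edges to at most two of them, so these moves are possible. Lemma~\ref{lem:stars} finishes the game.

\medskip

{\bf Case B -- $R$ is a reserve.}
Let $P$ be the set of neighbours of $R$ in $V(G)$, and put
$$\kappa=s+10,\qquad L=\max_{v\ne x,y}\ell(v),\qquad L^-=\max\{L-1,0\}.$$
Let $\lambda$ be the number of vertices $v\ne x,y$ with $\ell(v)\ge1$. Waiter sets aside a set $Z\subset A$ of $K-\kappa$ non-exceptional vertices. The available vertices outside $Z$ form the \emph{pool}. Its size always exceeds the number of unembedded vertices of $G$ by $\kappa$. Each pool vertex is \emph{clean}, \emph{dirty} or \emph{frozen}. Initially the exceptional vertices are frozen and all others are clean.

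\medskip

{\bf Stage I:} While $\max\{r(x),r(y)\}>L^-$, Waiter does the following. If $r(x)=r(y)$, she plays Type A at $x,y$ with a clean vertex. Otherwise she plays Type B with two clean vertices at whichever of $x,y$ has the larger value of $r$, and the rejected vertex becomes dirty. Non-leaf children are embedded first.

\medskip

{\bf Stage II:} Waiter embeds all remaining non-leaves, always choosing one whose ancestors are all embedded. For each of them she picks two dirty vertices if possible, and two clean vertices otherwise. A root is simply placed on one of the two. For any other vertex she plays Type B at its parent $v$. The rejected vertex becomes frozen if
\begin{itemize}
\item[(F1)] $v$ is still open after the move, or
\item[(F2)] it has now been rejected $K/2$ times by vertices of $P$ during Stage II.
\end{itemize}
Otherwise it keeps its status.

\medskip

{\bf Stage III:} Only leaves of $G$ are missing now. Until they are all embedded, Waiter applies the first applicable rule below, in the notation of~\eqref{eq:psi}.
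\begin{itemize}
\item[(1)] If there is a frozen vertex and at least four vertices are open, she plays Type A with the frozen vertex.
\item[(2)] If there is a dirty vertex and at least three vertices are open, she plays Type A with the dirty vertex.
\item[(3)] If $r_1=r_2$, she plays Type A at $v_1,v_2$ with a clean vertex. If $r_1>r_2$, she plays Type B at $v_1$ with two clean vertices, and the rejected one becomes dirty.
\end{itemize}

\medskip

{\bf Stage IV:} Waiter embeds $R$ into the last $K$ available vertices, as described below.

\medskip

{\bf Strategy discussion:}
By the rules for changing the status, the following holds in Stages I--III. A clean vertex has no claimed edge to images of open vertices. A dirty vertex has at most one, and in Stage II this edge leads to $f(x)$ or $f(y)$. A frozen vertex has at most two. Stage II will make no move at $x$ or $y$. Hence Waiter can make all moves of these stages, provided that the number $\gamma$ of clean vertices is large enough.

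\begin{obs}\label{obs:frozen}
At most $\lambda+s+4$ vertices are ever frozen.
\end{obs}

\begin{proof}
Let $I$ be the set of vertices in $V(G)\setminus S$ which are neither roots nor leaves, and let $k_v$ be the number of children of $v$ in $I$. Then $\sum_vk_v=|I|$. Rule (F1) applies at most $k_v$ times at $v$, and at most $k_v-1$ times if $\ell(v)=0$ and $k_v\ge1$. Every $v\in I$ is of the latter kind, unless $\ell(v)\ge1$ or $v$ is the parent of a loose vertex. So (F1) applies at most $|I|-(|I|-\lambda-s)=\lambda+s$ times.

In Stage II each vertex of $P$ makes at most one rejection to which (F1) does not apply. Since $|P|\le K$, rule (F2) freezes at most two further vertices. Finally, at most two vertices are exceptional.
\end{proof}

{\bf Stage I:} The quantity
$$\gamma-2\max\{r(x),r(y)\}-\min\{r(x),r(y)\}$$
does not change during this stage. Initially $\gamma\ge|A|-K+\kappa-2$, so the quantity is at least $\kappa-2$ by (P4). Thus Waiter can follow the stage. By (P5) we have $\ell(x),\ell(y)\ge L^-$. Hence at the end $r(x)=r(y)=L^-$, all missing children of $x$ and $y$ are leaves, and $\gamma\ge3L^-+\kappa-2\ge3L$.

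\medskip

{\bf Stage II:} Throughout this stage at least $2L^-+L+\lambda-1\ge3L+\lambda-3$ leaves are unembedded. So whenever there is at most one dirty vertex, Observation~\ref{obs:frozen} gives
\begin{equation}\label{eq:clean}
\gamma\ge(3L+\lambda-3)+\kappa-(\lambda+s+4)-1=3L+2.
\end{equation}
Hence Waiter can follow the stage. We claim that $\gamma\ge3L$ at its end. If at most one dirty vertex is left, this follows from~\eqref{eq:clean}. Otherwise there were always two dirty vertices, as this stage creates none, and so $\gamma$ has not changed since Stage I.

\medskip

{\bf Stage III:} Initially $\psi\le3L\le\gamma$. It suffices to show that $\gamma\ge\psi$ is preserved. Rules (1) and (2) use no clean vertex. By~\eqref{eq:psi}, rule (3) preserves the inequality except possibly when $r_1=r_2=r_3\ge1$. In that case there is no dirty vertex, because rule (2) does not apply.

At the start of the stage at least $\lambda$ vertices are open. So the number of frozen vertices exceeds the number of open vertices by at most $s+4$, and rule (1) does not increase this difference. Rule (1) is applied from the start until it becomes inapplicable for good. At that moment at most $s+7$ frozen vertices remain. Therefore, in the remaining case, $\gamma\ge3r_1+\kappa-(s+7)=\psi+3$ holds before the move, and $\gamma\ge\psi$ holds after it.

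\medskip

{\bf Stage IV:} The available vertices are $Z$ and $\kappa$ pool vertices. All edges among them are free, and so are all edges between $Z$ and $f(P)$.

If $R$ satisfies (R1), Waiter offers two edges into $Z$ from each of the two vertices of $f(P)$, using four distinct vertices of $Z$. This embeds the two ends of the path $R$, and Lemma~\ref{lem:path} finishes the game.

If $R$ satisfies (R2), then each pool vertex has at most $K/2+1$ claimed edges to $f(P)$. Indeed, an exceptional vertex has at most two. Any other vertex gets at most $K/2$ in Stage II, by (F2), and at most one in Stages I and III together. Since $K-(K/2+1)-(\kappa-1)\ge2$, Waiter can offer each pool vertex in turn to two vertices of $P$ which still miss their neighbour in $R$. Lemma~\ref{lem:matching} then matches $Z$ to the remaining vertices of $f(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
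Take $s=1$, so that $K=32$. Let $R$ be a $K$-reserve if there is one, and let $R=\varnothing$ otherwise. Lemma~\ref{lem:reserve} gives $\sigma\le6\cdot34^2+3<7000$. Root $G=F-R$. This forest has at most $K$ isolated vertices and maximum degree below $n/2$, so it is not a star together with isolated vertices. Hence at least two vertices are parents of leaves. Let $x,y$ be two vertices with the most leaf children. Make $x$ the root of its component, and do the same for $y$ if it lies in another component. This changes neither the leaves nor their parents.

If $x$ and $y$ lie in different components, let $S=\{x,y\}$ and place both arbitrarily. If their distance is $1$ or $2$, let $S$ be the vertex set of the path between them, and embed this path from $x$ by moves of Type B. Otherwise let $p$ be the parent of $y$, let $q_p$ be a leaf child of $y$, and let $S=\{x,y,p,q_p\}$. Waiter places $x$ and $y$ arbitrarily and offers two pairs of edges from $f(y)$ to available vertices. The two red edges provide the images of $p$ and $q_p$.

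In each case $e(F[S])\le2$ rounds have been played, and (P1)--(P3) hold. Property (P4) follows from the degree condition and $|A|\ge n-4$. Property (P5) holds since $S$ contains at most one leaf. Now apply Theorem~\ref{thm:stronger}.
\end{proof}

\section{Delaying Waiter}\label{sec:delay}

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
Let $T$ consist of a path on three vertices to which $\ell_1,\ell_2,\ell_3$ leaves are attached, where
$$\ell_2=\lfloor n/3\rfloor-1,\qquad\ell_3=\ell_2-170s,\qquad\ell_1=n-3-\ell_2-\ell_3.$$
Then $\Delta(T)\le n/3+200s$, each $\ell_i$ is at least $s+2$, and any two of them differ by at least $170s$. Client will ensure that two of the three large stars have almost the same size.

Call a vertex a \emph{centre} from the moment its red degree reaches $s+2$, and denote the centres by $c_1,c_2,\dots$ in order of appearance. If Waiter wins within $n-1+s$ rounds, then the red graph is a copy of $T$ plus at most $s$ edges. The centres are then exactly the three inner vertices of this copy. So we may assume that a fourth centre never appears. An edge is \emph{regular} if it joins a current centre to a vertex of red degree $0$, called its \emph{tip}.

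\medskip

{\bf Client's strategy:}
Client gives labels from $\{1,2,3\}$ to some vertices. Label $i$ means that he intends to join the vertex to $c_i$, which need not exist yet. Let $\beta$ be the number of labels $1$ minus the number of labels $2$.

{\bf Case 1.} If an offered edge is not regular, he takes such an edge.

{\bf Case 2.} Suppose that both edges are regular, their tips are distinct, and one of the tips has a blue edge to a centre. Then he refuses an edge whose tip has the most blue edges to centres.

{\bf Case 3.} In all other rounds he plays as follows.
\begin{itemize}
\item[(a)] If the edges have a common tip with label $i$, he takes the edge at $c_i$ if it is offered, and any edge otherwise.
\item[(b)] If they have a common unlabelled tip, he takes the edge at $c_3$ if it is offered, and otherwise chooses between $c_1$ and $c_2$. The tip is labelled with the index of the chosen centre.
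\item[(c)] Let the edges be $c_iw$ and $c_jw'$ with $w\ne w'$ and $i\le j$. Both tips are unlabelled, because a labelled vertex of red degree $0$ has a blue edge to a centre. If $i\le2$ and $j\in\{i,3\}$, he takes $c_iw$ and labels $w'$ with $3-i$. If $i=j=3$, he takes $c_3w$ and labels $w'$ with $1$ or $2$. If $(i,j)=(1,2)$, he takes either edge and labels the other tip with $3$. The tip of the red edge is always labelled with the index of its centre.
\end{itemize}
In every round, either $\beta$ stays the same or Client can decide whether it rises or falls by $1$. He uses this to keep $|\beta|\le1$. Note that in (c) the label of the refused tip differs from the index of the refused centre.

\medskip

{\bf Strategy discussion:}
Suppose that Waiter wins within $n-1+s$ rounds. Let $B$ be the set of vertices whose first red edge was not regular. Such an edge contained no centre when it was offered. So it is one of the first $s+2$ red edges at a later centre, or one of the at most $s$ wasted edges. Hence $|B|\le3(s+3)+2s=5s+9$.

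\begin{obs}\label{obs:few}
Case 1 occurs at most $6s+8$ times, and Case 2 at most $5s+9$ times.
\end{obs}

\begin{proof}
Client takes $n-|B|$ regular edges, so Case 1 occurs at most $|B|+s-1$ times.

After a round of Case 2, the refused tip $w$ has at least two blue edges to centres. Suppose that $w$ is a tip in a later round with two regular edges. At most one edge from $w$ to a centre is free, so this round belongs to Case 2. After it, some vertex of red degree $0$ has blue edges to all three centres, which contradicts Waiter's win. Thus $w$ gets its first red edge in Case 1. So $w\in B$, and different rounds of Case 2 yield different vertices $w$.
\end{proof}

Let $Y$ be the set of vertices which, while not being a centre, lie on an edge offered in Case 1 or Case 2. Then $|Y|\le4(6s+8)+2(5s+9)=34s+50$.

Let $w\notin Y$. A second red edge at $w$ would not be regular, so $w$ never becomes a centre and only appears as a tip in Case 3. It is labelled at its first appearance, say with $i$. Either $c_iw$ becomes red in that round, or $c_jw$ becomes blue for some $j\ne i$. In the latter case the next appearance of $w$ falls under (a). Its edges to both other centres are then offered, and Client takes $c_iw$. So the only red edge at $w$ leads to the centre named by its label.

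It follows that the numbers of leaves at $c_1$ and $c_2$ differ by at most
$$|\beta|+2|Y|\le68s+101<170s.$$
This contradicts the choice of $T$.
\end{proof}

\section{Trees with maximum degree above $n/3$}\label{sec:beyond}

To get past $n/3$, Waiter tries out four candidates for the three largest degrees and discards one of them.

\begin{lemma}\label{lem:gadget}
Let $k\ge k'\ge0$ be integers, let $U$ be a set of $4k+k'$ vertices, and let $c_1,\dots,c_4\notin U$ be vertices whose edges to $U$ are free. Within $3|U|$ rounds on these edges, Waiter can force three disjoint stars with centres among $c_1,\dots,c_4$ and with $2k$, $k+k'$ and $k$ leaves in $U$.
\end{lemma}

\begin{proof}
By offering edges in pairs, Waiter can give a vertex $j$ red neighbours in any set of at least $2j$ vertices to which its edges are free. First she offers $c_1w$ and $c_2w$ for every $w\in U$. This splits $U$ into the red neighbourhoods $U_1$ and $U_2$, say of sizes $p\ge q$.

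Suppose that $q\ge k+k'$. Then $2k\le p\le3k$ and $q\le2(k+k')$. So she can give $c_3$ exactly $p-2k$ neighbours in $U_1$ and $q-k-k'$ neighbours in $U_2$. This is $k$ in total, and the other vertices stay with $c_1$ and $c_2$.

Suppose that $q<k+k'$. She discards $c_2$ and offers $c_3w$ and $c_4w$ for every $w\in U_2$. Say that $c_3$ and $c_4$ receive $q_3\ge q_4$ vertices, so that $q_3<k+k'$ and $q_4<k$. Since $2(k+k'-q_3)\le2k+2k'-q\le p$, she can give $c_3$ another $k+k'-q_3$ neighbours in $U_1$. Of the remaining $3k-q_4$ vertices of $U_1$, she gives $k-q_4$ to $c_4$. The last $2k$ stay with $c_1$.
\end{proof}

The candidates will lie in a red clique, obtained by the well-known halving strategy. Waiter starts with a set of $2^J-1$ vertices. For $i=1,\dots,J$, she picks a vertex $c_i$ of the current set, offers its edges to the rest of the set in pairs, and passes to its red neighbourhood in that set. This yields a red clique $c_1,\dots,c_J$ within $2^J$ rounds.

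We call the other vertices of the initial set \emph{remnants}. Each remnant $w$ has a \emph{level} $i$: the edge $wc_i$ is blue, the edges $wc_j$ with $j<i$ are red, and all other edges at $w$ are free. There are $2^{J-i}-1$ remnants of level $i$. Given any three clique vertices, Waiter can \emph{attach} a remnant to one of them, since either one of the three edges is red, or two of them are free and can be offered.

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
We may assume $\eps\le1/20$. Let $v_1,v_2,\dots$ be the vertices of $T$, with degrees $d_1\ge d_2\ge\dots$. Let $H=\{v_1,\dots,v_h\}$ consist of those of degree at least $\eps n$, so that $h\le2/\eps$. We will use that any $j$ degrees of $T$ sum to at most $n+j-2$. Put
$$\theta=2d_1+d_2-n\le3t.$$
By Theorem~\ref{thm:main} we may assume $\theta>-7500$. Then $d_2\ge n/5$ and $d_1+d_2\ge3n/5$, and in particular $h\ge2$.

Put $s=h+2$, $K=2s+30$ and $J=4s+4$. Let $R$ be a $K$-reserve with no neighbour in $H$ if there is one, and let $R=\varnothing$ otherwise. By Lemma~\ref{lem:reserve}, the number $\sigma$ from Section~\ref{sec:fast} is bounded in terms of $\eps$. Fix an integer $M=M(\eps)\ge\max\{7500,2^{J+1},2\sigma\}$, and define
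\begin{gather*}
k=\min\{d_1-d_3,\ \theta+M\},\qquad k'=\max\{0,\ k-d_1+d_2\},\\
a=d_1-2k,\qquad b=d_2-k-k'=\min\{d_2-k,\ a\}.
\end{gather*}
Then $0\le k'\le k$. Moreover, $a\ge2n-3d_1-2d_2-2M\ge5\eps n-2M$ and $d_2-k\ge n-2d_1-M\ge n/5$. Together with $k\le d_1-d_3$, this gives
\begin{equation}\label{eq:ab}
a\ge b\ge4\eps n\qquad\text{and}\qquad d_3-k\le b.
\end{equation}
In both cases below Waiter wastes $O(k)+O_\eps(1)$ edges, which proves the theorem. Put $\mu=n-d_1-d_2-d_3=d_1-d_3-\theta$.

\medskip

{\bf Case A -- $\mu<M$.}
Here $k=d_1-d_3$ and $a=b=d_3-k$. Let $T_0$ arise from $T$ by deleting all neighbours of $v_1,v_2,v_3$ of degree $1$. If $T$ is rooted at $v_1$, only $\mu+2$ vertices are not children of $v_1,v_2,v_3$. Each non-leaf child other than $v_2,v_3$ is the parent of one of them. Hence $v(T_0)\le2M+6$.

Waiter forces a clique on $13M$ vertices. She applies Lemma~\ref{lem:gadget} to its \emph{last} four vertices and a set $U$ of untouched vertices. She embeds $T_0$ into the clique, sending $v_1,v_2,v_3$ to the centres of the stars with $2k$, $k+k'$ and $k$ leaves. She attaches the $11$ remnants of the last four levels to these centres. These remnants and the vertices of $U$ are used as leaves. The numbers of leaves still missing at $v_1,v_2,v_3$ now differ by at most $3M$. All unused vertices outside the clique have free edges to the three centres.

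She distributes these vertices as follows. If the two largest of the three numbers are equal, she plays Type A at the corresponding centres. Otherwise she plays Type B at the centre with the largest number, and then offers the rejected vertex to the other two. This keeps the differences at most $3M$. A last single vertex is offered to any two centres.

Afterwards the three numbers differ by at most $3M+1$. Their sum is the number of unused clique vertices, which is at least $10M$. So none of them is negative, and the unused clique vertices serve as the missing leaves.

\medskip

{\bf Case B -- $\mu\ge M$.}
Here $k=\theta+M$, which gives
\begin{equation}\label{eq:room}
n-(4k+k')=2a+b+M\qquad\text{and}\qquad n-d_1-d_2-k=a+M.
\end{equation}
Root $G=T-R$. Let $X$ consist of $H$ and two non-leaves outside $H$ with the most leaf children, or all such non-leaves if there are fewer than two. Let $S_1$ consist of $X$, the parents of vertices of $X$, and those grandparents of vertices of $X$ whose own parent lies in $H$. Then $|S_1|\le3s$. Since $d_1+d_2\ge3n/5$, counting children as in Case A shows that $v_1$ and $v_2$ together have at least $n/5-3$ neighbours of degree $1$.

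\medskip

{\bf Stage I:} Waiter forces a clique on $J$ vertices. She applies Lemma~\ref{lem:gadget} to its \emph{first} four vertices, the candidates, and a set $U$ of untouched vertices. Remnants of level at least $5$ have red edges to all candidates, and she adds them to the star with $2k$ leaves. She attaches the other remnants to the three centres and adds them to the corresponding stars.

She maps $v_1$, $v_2$ and, if $h\ge3$, also $v_3$ to the respective centres. The rest of $S_1$ is mapped to clique vertices which are not candidates. All remaining clique vertices become images of degree-one neighbours of $v_1$ or $v_2$. The leaves of the first two stars are used for further children of $v_1$ and $v_2$.

Let $W$ be the set of leaves of the third star, and let $V_0$ be the set of vertices which are still untouched. Then $|W|\ge k$, $r(v_1)\le a$, $r(v_2)\le b$, and $|V_0|\ge2a+b+M/2$ by~\eqref{eq:room}.

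\medskip

{\bf Stage II:} For $i=3,\dots,h$, let $w_i=\min\{d_i-2M,\ |W|-\sum_{3\le j<i}w_j\}$. Note that $w_i\le w_3$. For $i=4,\dots,h$, Waiter embeds $w_i$ children of $v_i$ into $W$ by moves of Type B. This is possible, as the edges from $f(v_i)$ to $W$ are free and at least $w_3+w_i\ge2w_i$ vertices of $W$ are available. Then, if $h\ge3$, she uses $w_3$ vertices of $W$ as children of $v_3$.

\medskip

{\bf Stage III:} If $W$ is used up, this stage is skipped. Otherwise each of $v_3,\dots,v_h$ misses at most $2M$ children. Waiter then embeds all missing children of $v_2,v_1,v_3,\dots,v_h$, in this order, into $V_0$ by moves of Type B. This is possible because $|V_0|\ge2a+b$ and $a\ge4\eps n$. At least $a-2hM$ vertices remain available.

\medskip

{\bf Stage IV:} Waiter finishes by Theorem~\ref{thm:stronger}, with $S$ the set of vertices embedded so far.

\medskip

{\bf Strategy discussion:}
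It remains to check (P1)--(P5). Every vertex of $S\setminus S_1$ is a child of a vertex of $H$, and by the choice of $S_1$ it has no child in $S$. Since $S_1$ lies in the clique, (P1) holds.

Every edge offered so far meets the clique. Claimed edges reach $A$ only if Stage III is played, and then only from candidates and images of $H$. In that case these vertices represent vertices with no neighbour outside $S$. This gives (P3).

Loose vertices are parents of vertices of $X$ and do not belong to $X$. So there are at most $s$ of them, and their neighbours in $S$ lie in $S_1$. At least $s$ non-candidate clique vertices represent leaves at $v_1$ or $v_2$, and we take these leaves as twins. This gives (P2).

All leaves in $S$ are children of vertices of $H$. Hence the two largest values of $\ell$ are attained in $X$, which gives (P5).

If Stage III is played, then (P4) holds because $r(v)<\eps n$ for all $v$ and $|A|\ge4\eps n-2hM$. Otherwise $A=V_0$, so $|A|\ge2a+b+\sigma$, and it suffices to show $r(v_i)\le b$ for all $i\ge3$. For $i>h$ this follows from~\eqref{eq:ab}. So does $r(v_3)\le\max\{d_3-k,2M\}\le b$. For $4\le i\le h$ we have
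$$r(v_i)\le d_4\le\tfrac13(n+2-d_1)\le n-2d_1-M=d_2-k,$$
where we used $d_1\le(\frac25-\eps)n$. Furthermore, $d_3-w_3\ge2M$ and $\sum_jw_j=|W|\ge k$, so~\eqref{eq:room} yields
$$r(v_i)+2M\le\sum_{j=3}^h(d_j-w_j)\le n+h-d_1-d_2-k=a+M+h.$$
As $M\ge h$, we get $r(v_i)\le\min\{d_2-k,a\}=b$.
\end{proof}

\section{A winning strategy for Client}\label{sec:client}

As in~\cite{AABCHM}, we let Client play randomly.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The lower bound follows from Theorem~\ref{thm:beyond}. For the upper bound, fix $\frac{33}{70}<c<\frac12$. Let $T$ be the tree on $n$ vertices obtained from a path by attaching $\lceil cn\rceil$ leaves to each end. A red copy of $T$ requires two vertices of red degree at least $cn$ whose red neighbourhoods together contain at least $2cn$ vertices.

Fix a strategy of Waiter and a linear order of $V(K_n)$. If the offered edges are $vx$ and $vy$ with $x<y$, Client takes $vx$ with probability $\frac35$. If they are disjoint, he tosses a fair coin. So every offered edge receives either colour with probability at least $\frac25$.

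Fix $x<y$, and let $m$ count the vertices $v$ for which $vx$ and $vy$ have been offered together so far. Let $d(y)$ and $o(y)$ be the numbers of red and of offered edges at $y$. Then
$$\Phi_1=d(y)-\tfrac35o(y)+\tfrac15m$$
is a supermartingale. Let $\omega(e)$ be $0$, $\frac25$ or $1$ according as $e$ is red, free or blue. Then
$$\Phi_2=\sum_{v\ne x,y}\omega(vx)\omega(vy)+\tfrac4{25}m$$
is a submartingale. Indeed, a term of the sum does not decrease in expectation if just one of its edges is offered. If both are offered, it drops by $\frac4{25}$ while $m$ rises by $1$.

Both processes have bounded increments, and they only change in the at most $2n$ rounds in which an edge at $x$ or $y$ is offered. Apply Azuma's inequality along these rounds and take a union bound over all pairs. With probability $1-o(1)$, at the end of the game all pairs $x<y$ satisfy $\Phi_1\le n^{2/3}$ and $\Phi_2\ge\frac4{25}n-n^{2/3}$.

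Assume this, and let $d(y)\ge cn$. The first inequality gives $n-m\ge(5c-2)n-5n^{2/3}$. By the second, at least $\frac4{25}(5c-2)n-2n^{2/3}$ vertices have no red edge to $x$ or $y$. So the two red neighbourhoods together contain at most
$$\frac{33-20c}{25}\,n+2n^{2/3}<2cn$$
vertices, for large $n$. Thus every strategy of Waiter fails against some sequence of choices of Client.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

{\bf Winning fast.}
By Theorems~\ref{thm:main} and~\ref{thm:delay}, for large $n$ the largest degree bound which guarantees a win within $n$ rounds is $n/3+O(1)$. We have not optimised the additive constants. Our arguments concern the unbiased game only.

\begin{problem}
Fix a bias $b\ge2$, so that Waiter offers $b+1$ edges per round. Up to which maximum degree can she force every spanning tree within $n+O(1)$ rounds?
\end{problem}

{\bf Winning at all.}
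Theorem~\ref{thm:beyond} shows that the threshold for winning lies strictly above the threshold for winning fast. We have not determined it, and we have no reason to think that either constant in Theorem~\ref{thm:D} is optimal.

\begin{problem}
Does $D(n)/n$ converge, and if so, to which value in $[\frac25,\frac{33}{70}]$?
\end{problem}

\end{document}
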